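\documentclass[oneside,reqno,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Prop}{\mathrm{Prop}\,}
\newcommand{\Tw}{\mathrm{Tw}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Proper modules and compact Fukaya categories of plumbings]{Proper modules and compact Fukaya categories of plumbings:\\ a proof without disk counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeong, Karabas and Lee showed that the immersed compact Fukaya category of a non-positively graded plumbing of dimension at least six is equivalent to the category of proper modules over its wrapped Fukaya category. We give a short proof. First, we reduce their generation result for proper modules to the Jordan--H\"older theorem. Then we realize modules by Lagrangians without evaluating any disk count: the fundamental groupoid determines the relevant Floer operations up to scalars, and one extension of modules shows that these scalars are nonzero.
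\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\em Ginzburg dg algebra} \cite{Gin} of a graded quiver with zero potential has a symplectic model, the wrapped Fukaya category of a plumbing of copies of $T^*S^n$ \cite{KL}. Plumbings of other cotangent bundles give versions of this algebra with based loop space coefficients. A compact Lagrangian determines a {\em proper} module over the wrapped category, and one may ask whether all proper modules arise in this way.

For the plumbings along trees studied by Abouzaid and Smith \cite{AS}, the cores with local systems generate the compact Fukaya category. When the quiver has cycles, the cores need not suffice; see \cite{EtL,HLT}. Jeong, Karabas and Lee \cite{JKL1} found the missing objects, which are unions of cores with bounding cochains. The purpose of this paper is to give a short proof of their results in the same generality.

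Let $k$ be a field. Let $P$ be a plumbing of cotangent bundles of closed, connected, oriented $n$-manifolds, $n\geq3$, along a finite quiver $Q$, which may have loops and multiple arrows. Equip $P$ with a non-positive grading structure (Section \ref{sub:wrapped}), and let $\cW$ be its wrapped Fukaya category over $k$. The first result is algebraic.

\begin{thm}[Theorem \ref{thm:generation}; {\cite[Theorems 1.1 and 1.4]{JKL1}}]\label{thm:intro1}
The category $\Prop\cW$ is generated by the collections $\cC_C$ of Definition \ref{dfn:generators}. The same holds for the Ginzburg dg algebra of a non-positively graded quiver.
\end{thm}

The second is the main theorem. Write $\cF$ for the immersed compact Fukaya category of $P$, $\cY$ for the Yoneda functor, and $\mathbb L$ for the skeleton.

\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:sheaves}; {\cite[Theorems 1.5 and 4.5]{JKL1}}]\label{thm:intro2}
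Every proper module $E$ concentrated in degree zero is the Yoneda image of a union of cores $K_E$, equipped with a local system and a bounding cochain supported on positive-action double points. Moreover:
\begin{enumerate}
\item There are equivalences $\cF\simeq\Prop\cW\simeq\mu\mathrm{Sh}(\mathbb L)$.
\item The category $\cF$ is generated by the objects $K_E$ with $E$ simple, and hence by those with $E$ in the collections $\cC_C$.
\end{enumerate}
\end{thm}

In \cite{JKL1}, Theorem \ref{thm:intro1} is obtained from filtrations by degree and by partial orders on the vertices, followed by an induction on dimension. We only check that {\em simple} modules belong to the collections $\cC_C$.

For Theorem \ref{thm:intro2}, the problem is to compute the Yoneda module of a union of cores. In \cite{JKL1} this is done by confining the relevant holomorphic disks to a plumbing sector and appealing to their count in that local model. A second proof there uses Lagrangian cobordisms and an additional assumption on the Floer setup. We replace these arguments by two observations.
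\begin{itemize}
\item The boundary of a disk spells a word in the fundamental groupoid of $P$, and reduced words are unique. This gives the Maurer--Cartan equation. It also shows that a degree zero arrow $e$ acts on the Yoneda module by $\lambda_eb_e$, where $b_e$ is the coefficient of the bounding cochain at the plumbing point and $\lambda_e$ is an unknown scalar (Lemma \ref{lem:words}).
\item The module of the undeformed core has a self-extension on which every such arrow acts nontrivially. Since $\cY$ is full, this extension comes from a Floer cocycle, and this forces $\lambda_e\neq0$ (Lemma \ref{lem:nonzero}).
\end{itemize}
It then remains to divide by $\lambda_e$. We never locate a disk, compute a Maslov index or determine a sign.

\begin{rmk}\mbox{}
\begin{enumerate}
\item We use three external results: the presentation of $\cW$ from \cite{KL}, generation by cocores from \cite{JKL2}, and, for the last equivalence only, the comparison with sheaves from \cite{Nad,GPS}. All three are also inputs of \cite{JKL1}. None of them says which modules come from compact Lagrangians. No result proved in \cite{JKL1} is used.
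\item The collections $\cC_C$ and the form of the Lagrangians $K_E$ are due to \cite{JKL1}. That paper also constrains disks by their boundary classes, using $H_1(Q;\mathbb Z)$, and reads the degree of a plumbing point from the Yoneda embedding. Our two observations sharpen these ideas so that they replace the disk count.
\item The truncation in Lemma \ref{lem:simple} is the standard t-structure of a non-positive dg algebra; see \cite{Ami}, and \cite{AS} for a related argument on plumbings. Splitting Floer complexes by homotopy classes is classical. The passage from quiver representations to bounding cochains is developed in \cite{CHL,HLT} and is a form of the Koszul duality of \cite{EL}. The equivalence in \cite{HLT} concerns the subcategory generated by the undeformed core and a completed algebra, whereas our modules need not be nilpotent.
\end{enumerate}
\end{rmk}

Section \ref{sec:prelim} fixes notation. Theorems \ref{thm:intro1} and \ref{thm:intro2} are proved in Sections \ref{sec:modules} and \ref{sec:compact}, and Section \ref{sec:example} gives an application and an example.

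\section{Preliminaries}\label{sec:prelim}

\subsection{Modules}
We use right modules, regarded as objects of the derived category, and the conventions of \cite{Sei} for $A_\infty$-operations and twisted complexes. A module is {\em proper} if its value on each object has finite-dimensional total cohomology. Generation means generation by shifts and cones.

\subsection{Plumbing spaces and their fundamental groupoids}\label{sub:plumbing}
The space $P$ is built from cotangent bundles $T^*M_v$, one for each vertex $v$ of $Q$. For each arrow $e\colon v\to w$, one plumbs $T^*M_v$ to $T^*M_w$ at a point, with either intersection sign. The zero sections define an exact Lagrangian immersion
\[N:=\bigsqcup_v M_v\longrightarrow P,\]
whose image is the skeleton $\mathbb L$. It has one transverse double point for each arrow $e\colon v\to w$, with a {\em tail branch} in $M_v$ and a {\em head branch} in $M_w$. The cocore $L_v$ is a cotangent fiber, and it meets $\mathbb L$ in a single point $z_v\in M_v$.

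Put $\pi_v=\pi_1(M_v,z_v)$, and concatenate paths from left to right. For $e\colon v\to w$, fix a path in $M_v$ from $z_v$ to the double point on the tail branch, and a path in $M_w$ from the double point on the head branch to $z_w$. Their concatenation is again denoted by $e$.

Since $P$ retracts onto $\mathbb L$, van Kampen's theorem shows that the fundamental groupoid of $P$ on the base points $z_v$ is freely generated by the groups $\pi_v$ and the paths $e$. Thus each of its elements has a {\em unique} expression as a reduced word
\begin{equation}\label{eq:normal}
g_0\,e_1^{\pm1}\,g_1\cdots e_m^{\pm1}\,g_m,\qquad g_i\in\textstyle\bigsqcup_v\pi_v.
\end{equation}
Here {\em reduced} means that there is no subword $e\,1\,e^{-1}$ or $e^{-1}1\,e$. In particular, a word without inverse arrows is reduced, and so is a word with $m\leq1$.

\subsection{The wrapped Fukaya category of a plumbing}\label{sub:wrapped}
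As in \cite{KL}, we take the standard grading and background class on each $T^*M_v$, and record the remaining grading data by an integer $d_e$ for each arrow. The grading structure is {\em non-positive} if, after reversing arrows and shifting cocores,
\begin{equation}\label{eq:nonpositive}
2-n<d_e\leq0\quad\text{for all }e.
\end{equation}
We assume \eqref{eq:nonpositive} from now on. Let $Q_0\subset Q$ consist of all vertices and the arrows with $d_e=0$.

\begin{thm}[{\cite[Theorem 6.5]{KL}}]\label{thm:KL}
There is an equivalence $\cW\simeq\Tw\cG$, where the dg category $\cG$ has the cocores $L_v$ as objects and is freely generated by:
\begin{enumerate}[label=(\roman*)]
\item at each $L_v$, a non-positively graded semifree model of the dg algebra $C_{-*}(\Omega(M_v\setminus\mathrm{pt}))$;
\item at each $L_v$, an endomorphism $h_v$ of degree $1-n$, whose differential we will not need;
\item for each $e\colon v\to w$, closed morphisms $x_e\colon L_v\to L_w$ and $y_e\colon L_w\to L_v$ of degrees $d_e$ and $2-n-d_e$.
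\end{enumerate}
The equivalence is induced by inclusions of sectors. The morphisms in {\rm(i)} come from the cotangent bundle of $M_v$ with disks around the plumbing points removed. Those in {\rm(iii)} come from the plumbing sector of $e$, a contractible neighborhood of the double point.
\end{thm}

We identify $\Prop\cW$ with $\Prop\cG$ and put $A=H^0\cG$. By \eqref{eq:nonpositive}, $\cG$ is non-positively graded. The only generators of degree $-1$ with nonzero differential are in (i), and $\pi_1(M_v\setminus\mathrm{pt})=\pi_v$ because $n\geq3$. Hence $A$ is freely generated by the group algebras $k\pi_v$ and the $x_e$ with $e\in Q_0$. In other words, an $A$-module $E$ consists of
\begin{equation}\label{eq:modules}
\text{representations $E_v$ of $\pi_v$,\quad and arbitrary linear maps $E(x_e)\colon E_w\to E_v$ for $e\colon v\to w$ in $Q_0$.}
\end{equation}

The cocores are contractible, so a Hamiltonian chord from $L_v$ to $L_w$ has a well-defined {\em class} in the fundamental groupoid. Maps defined by counting strips or polygons respect these classes. The isomorphism between the wrapped Floer cohomology of a cotangent fiber and the homology of the based loop space \cite{Abo} respects them as well. Therefore $g\in\pi_v\subset A$ is represented by a Floer cocycle all of whose chords have class $g$.

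Likewise, $x_e$ is represented by a cocycle all of whose chords have class $e$. Indeed, it comes from a contractible sector, and is carried to $L_v$ and $L_w$ by moving cotangent fibers along the paths of Section \ref{sub:plumbing}. (Other identifications of the fibers multiply $x_e$ by units of $k\pi_v$ and $k\pi_w$, which does not affect \eqref{eq:modules}.) We fix such cocycles and denote them by $g$ and $x_e$.

\section{Proper modules over wrapped Fukaya categories}\label{sec:modules}

\subsection{The generation result}
Through the projection $\cG\to A$, a finite-dimensional $A$-module is a proper module concentrated in degree zero. The following are the collections $\cC_{(C,0)}$ of \cite[Definition 3.8]{JKL1}.

\begin{dfn}\label{dfn:generators}
Let $\mathbb B$ be the set of subquivers of $Q_0$ that are either one vertex without arrows or a connected union of directed cycles. For $C\in\mathbb B$, let $\cC_C$ consist of the finite-dimensional $A$-modules $E$ such that:
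\begin{enumerate}[label=(\alph*)]
\item $E_v\neq0$ exactly when $v\in C$;
\item $E(x_e)=0$ when $e\notin C$;
\item for each $e\colon v\to w$ in $C$, the submodule generated by the image of $E(x_e)$ contains $E_v$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:generation}
The finite-dimensional simple $A$-modules generate $\Prop\cW$, and each of them belongs to $\cC_C$ for some $C\in\mathbb B$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:generation}}

\begin{lem}\label{lem:simple}
A module with cohomology only in degree zero is isomorphic to the $A$-module $H^0$. Every proper module is an iterated cone of shifts of finite-dimensional simple $A$-modules.
\end{lem}

\begin{proof}
Let $E$ be a dg $\cG$-module. Since $\cG$ is non-positively graded, the truncations $\tau_{\leq i}E$ are dg submodules, and
\[\tau_{\leq i}E/\tau_{\leq i-1}E\longrightarrow H^i(E)[-i]\]
is a quasi-isomorphism of modules, with $\cG$ acting on the target through $A$. This gives the first claim. If $E$ is proper, only finitely many $H^i(E)$ are nonzero, and each has a finite composition series. This gives the second.
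\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation}]
It remains to place a simple module $E$ in some $\cC_C$. Let $C$ consist of the vertices with $E_v\neq0$ and the arrows with $E(x_e)\neq0$, so that (a) and (b) hold. Every nonzero vector generates $E$, which gives (c).

In particular, for vertices $v,w$ of $C$, the space $E_w$ generates $E_v$, so $C$ contains a directed path from $v$ to $w$. Thus $C$ is connected, and each of its arrows forms a directed cycle with a shortest return path. Hence $C\in\mathbb B$.
\end{proof}

We used only that $\cG$ is non-positively graded and that $A$ is generated by the $\pi_v$ and the $x_e$. The proof therefore applies unchanged to Ginzburg dg algebras, with all $\pi_v$ trivial. This proves Theorem \ref{thm:intro1}.

\section{The compact Fukaya category of a plumbing}\label{sec:compact}

\subsection{Immersed Floer theory}
As in \cite{JKL1}, we work in Gao's immersed wrapped Fukaya category \cite{Gao}; see also \cite[Sections 2--5]{JKL2}. A {\em brane} is a graded, relatively spin, exact Lagrangian immersion with a finite-rank local system $\rho$ on its domain and a bounding cochain $b$. Components on which $\rho$ has rank zero are discarded. We need only the following parts of the definition.
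\begin{enumerate}[label=(F\arabic*)]
\item The self-Floer complex of a compact immersion has one generator for each critical point of a Morse function on the domain, and two for each double point, one for each ordering of the branches. Each generator takes as coefficient a linear map between the corresponding fibers of $\rho$. The Floer complex from a transverse cocore is the sum of the fibers of $\rho$ at the intersection points.
\item The operations $\mu^m$ count rigid stable trees of holomorphic polygons and gradient segments, which we call {\em configurations}. The configurations and their signs do not depend on $\rho$. A configuration acts by composing the coefficients of its inputs with parallel transport along its boundary.
\item A bounding cochain is an element $b$ of degree one with $\sum_{m\geq0}\mu^m(b,\dots,b)=0$. The operations between branes are obtained by inserting bounding cochains in all possible ways.
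\end{enumerate}
The action of a double-point generator is the difference between the values of a primitive of the Liouville form on its two branches.

\begin{dfn}\label{dfn:compact}
The {\em immersed compact Fukaya category} $\cF$ is the closure under shifts and cones of the compact branes whose bounding cochains are supported on double-point generators of positive action.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.1]{JKL2}}, extending \cite{CDGG}]\label{thm:cocores}
In a Weinstein manifold of finite type, an exact Lagrangian immersion with a bounding cochain supported on positive-action double points is generated by the cocores.
\end{thm}

Thus $\cF$ is a full subcategory of $\cW$. A compact brane has a finite-dimensional Floer complex with each cocore, so the Yoneda lemma gives a fully faithful functor
\[\cY\colon\cF\longrightarrow\Prop\cW.\]

\begin{rmk}\mbox{}
\begin{enumerate}
\item The statement in \cite{JKL2} does not mention local systems. It is applied with finite-rank local systems in \cite{JKL1} in order to regard $\cF$ as a subcategory of $\cW$, and we adopt the same setting. The construction of $K_E$ below, and the proof that $\cY(K_E)\simeq E$, use Theorem \ref{thm:cocores} for only one brane, whose local system is trivial of rank one.
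\item Taking the closure in Definition \ref{dfn:compact} follows \cite[Definition 5.5]{JKL1}. It adds no isomorphism classes, by a standard argument. A degree one cocycle $\beta$ between two transverse branes is a combination of double points of their union. These have positive action once a large constant is added to one of the primitives, and the union with bounding cochain $b_0+b_1+\beta$ is then the cone.
\end{enumerate}
\end{rmk}

\subsection{Realizing proper modules}
Grade each $M_v$ so that $z_v\in\hom(L_v,M_v)$ has degree zero. At the double point of $e\colon v\to w$, let $p_e$ be the generator going from the head branch to the tail branch, so that $p_e\in\hom(M_w,M_v)$. Let $q_e$ be the opposite generator.

We first arrange that every $p_e$ has positive action. Choose a function $f$ on $N$ that is locally constant near the $z_v$ and near the preimages of the double points, and replace $N$ by the graph of $\epsilon\,df$ in an immersed Weinstein neighborhood. For small $\epsilon$, this changes neither the double points nor the intersections with the cocores. The Liouville form vanished on the original immersion, so the new primitive equals $\epsilon f$ at the double points. It suffices to order the two values of $f$ at each double point appropriately.

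Let $\rho$ be a local system on $N$, with fiber $\rho_v$ at $z_v$. Write $\rho(g)$ for parallel transport along $g^{-1}$, so that $\rho(gg')=\rho(g)\rho(g')$. Using the paths of Section \ref{sub:plumbing}, we view a coefficient of $p_e$ as a linear map $\rho_w\to\rho_v$. In the next lemma, no bounding cochain is inserted.

\begin{lem}\label{lem:words}
There are scalars $\chi(g)$ for $g\in\pi_v$ and $\lambda_e$ for $e\in Q_0$, independent of $\rho$, with the following property. Let $m\geq0$, let $\mathbf p=(B_1p_{e_1},\dots,B_mp_{e_m})$ be any composable sequence of inputs with coefficients $B_i$, and let $\xi\in\rho_w$. Then:
\begin{enumerate}
\item $\mu^m(\mathbf p)=0$.
\item For $g\in\pi_w$, the element $\mu^{m+2}(\mathbf p,\xi,g)$ is $\chi(g)\rho(g)\xi$ if $m=0$, and is zero otherwise.
\item For $e\colon v\to w$ in $Q_0$, the element $\mu^{m+2}(\mathbf p,\xi,x_e)$ is $\lambda_eB_1\xi$ if $m=1$ and $e_1=e$, and is zero otherwise.
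\item For $e\colon v\to w$ in $Q_0$ and any generator $u\neq p_e$ of the self-Floer complex of $N$, we have $\mu^3(Bu,\xi,x_e)=0$ for every coefficient $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Join each Morse generator on $M_v$ to $z_v$ by a path in $M_v$. Put $\ell(p_e)=e$, $\ell(q_e)=e^{-1}$, and $\ell(u)=1$ for a Morse generator $u$.

Consider a configuration whose inputs from the self-Floer complex of $N$ are $B_1u_1,\dots,B_mu_m$. Starting at the output, follow the part of its boundary on $N$, meeting $u_1,\dots,u_m$ in this order. This is a path in $N$, except that it changes branch at the double-point inputs. Its class is therefore a word
\[W=g_0\,\ell(u_1)\,g_1\cdots\ell(u_m)\,g_m,\]
and by (F2) the configuration acts by
\begin{equation}\label{eq:transport}
\pm\,\rho(g_0)B_1\rho(g_1)\cdots B_m\rho(g_m).
\end{equation}
The domain of a configuration is simply connected, and the cocores are contractible. Hence $W=\ell(u)$ if the configuration contributes to $\mu^m(B_1u_1,\dots,B_mu_m)$ with output $u$. Similarly, $W=\gamma$ if it contributes to $\mu^{m+2}(B_1u_1,\dots,B_mu_m,\xi,a)$ for a chord $a$ of class $\gamma$.

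In (1)--(3), the word $W$ contains no inverse arrow, so it is reduced and we can apply the uniqueness of \eqref{eq:normal}.

For (1), the equation $W=\ell(u)$ leaves two cases. The first is $m=1$ and $u=p_{e_1}$, which is impossible because $\mu^1$ raises degree. The second is $m=0$ with $u$ a Morse generator. Such a configuration has zero energy by exactness, so it is constant and unstable.

For (2), the equation $W=g$ forces $m=0$ and $g_0=g$. For (3), the equation $W=e$ forces $m=1$, $e_1=e$ and $g_0=g_1=1$. In each case, all configurations give the same map \eqref{eq:transport} up to sign. Let $\chi(g)$ and $\lambda_e$ be their signed counts, weighted by the coefficients of the chords in the cocycles $g$ and $x_e$.

For (4), the equation $g_0\,\ell(u)\,g_1=e$ forces $u=p_e$.
\end{proof}

By Lemma \ref{lem:words}(1) with $m=0$, the immersion $N$ with the trivial rank one local system and $b=0$ is an object $K$ of $\cF$. By (2) and (3), its Yoneda module $S=\cY(K)$ is the $A$-module
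\[S_v=k,\qquad S(g)=\chi(g),\qquad S(x_e)=0.\]
In particular, $\chi$ is a character of each $\pi_v$.

\begin{lem}\label{lem:nonzero}
For every arrow $e$ of $Q_0$, the generator $p_e$ has degree one and $\lambda_e\neq0$.
\end{lem}

\begin{proof}
By \eqref{eq:modules}, there is an $A$-module $S'$ with
\[S'_v=k^2,\qquad S'(g)=\chi(g)\cdot\mathrm{id},\qquad S'(x_e)=\begin{pmatrix}0&1\\0&0\end{pmatrix}\quad\text{for all }e\in Q_0.\]
It is an extension of $S$ by $S$, so it is the cone of a morphism $S[-1]\to S$. Since $\cY$ is full, this morphism is the image of a cocycle $\beta\in\hom^1(K,K)$. Hence the twisted complex $T=(K\oplus K,\beta)$ satisfies $\cY(T)\simeq S'$.

Each complex $\hom(L_v,T)=kz_v\oplus kz_v$ lies in degree zero. For $e\colon v\to w$, the morphism $x_e$ acts on these complexes by
\[\begin{pmatrix}\mu^2(z_w,x_e)&\pm\mu^3(\beta,z_w,x_e)\\0&\mu^2(z_w,x_e)\end{pmatrix}
=\begin{pmatrix}0&\pm\beta_e\lambda_e\\0&0\end{pmatrix},\]
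where $\beta_e$ is the coefficient of $p_e$ in $\beta$; the equality is Lemma \ref{lem:words}(3) and (4). Since $S'(x_e)\neq0$, we get $\beta_e\lambda_e\neq0$. Thus $\lambda_e\neq0$, and $p_e$ occurs in the degree one cochain $\beta$.
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ be a proper module concentrated in degree zero, viewed as an $A$-module. Put
\begin{equation}\label{eq:brane}
\rho_v=E_v,\qquad \rho(g)=\chi(g)^{-1}E(g),\qquad b=\sum_{e\in Q_0}\lambda_e^{-1}E(x_e)\,p_e.
\end{equation}
Then $K_E:=(N,\rho,b)$ is an object of $\cF$, supported on the cores $M_v$ with $E_v\neq0$, and $\cY(K_E)\simeq E$. The functor $\cY\colon\cF\to\Prop\cW$ is an equivalence, and the $K_E$ with $E$ simple generate $\cF$.
\end{thm}

\begin{proof}
Since $\chi$ is a character, $\rho$ is a local system. By Lemma \ref{lem:nonzero}, $b$ is defined and has degree one. It is supported on positive-action generators, and it satisfies the Maurer--Cartan equation by Lemma \ref{lem:words}(1). So $K_E\in\cF$.

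The complex $\hom(L_v,K_E)$ is $E_v$, placed in degree zero. By (F3), an element $a$ of $A$ acts by
\[\xi\longmapsto\sum_{m\geq0}\mu^{m+2}(b,\dots,b,\xi,a).\]
By Lemma \ref{lem:words}(2) and (3), $g$ acts by $\chi(g)\rho(g)=E(g)$, and $x_e$ acts by $\lambda_e\lambda_e^{-1}E(x_e)=E(x_e)$. Lemma \ref{lem:simple} now gives $\cY(K_E)\simeq E$.

Finally, $\cY$ is fully faithful and preserves shifts and cones, and its image contains all finite-dimensional simple $A$-modules. These generate $\Prop\cW$ by Theorem \ref{thm:generation}, which proves the last sentence.
\end{proof}

If $E\in\cC_C$, then $K_E$ is the union of the cores at the vertices of $C$, and $b$ is supported on the arrows of $C$. These are generating Lagrangians of the form given in \cite[Theorem 5.7]{JKL1}.

Let $\mu\mathrm{Sh}(\mathbb L)$ be the category of microlocal sheaves on $\mathbb L$ with perfect microstalks, with grading and sign conventions matching those of $\cW$. By \cite[Theorem 3.21]{Nad}, it is the category of proper modules over wrapped microlocal sheaves. By \cite[Theorem 1.4]{GPS}, wrapped microlocal sheaves on the skeleton of a stably polarized Weinstein manifold are Morita equivalent to its wrapped Fukaya category. This applies to $P$, since the polarizations of the $T^*M_v$ can be interpolated across the plumbing sectors. Thus $\mu\mathrm{Sh}(\mathbb L)\simeq\Prop\cW$, and Theorem \ref{thm:main} gives the rest of Theorem \ref{thm:intro2}.

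\begin{cor}\label{cor:sheaves}
There are equivalences $\cF\simeq\Prop\cW\simeq\mu\mathrm{Sh}(\mathbb L)$.
\end{cor}

\section{An application and an example}\label{sec:example}

\subsection{Minimality}
Working with simple modules also shows that no generator is redundant.

\begin{cor}
Choose one module $E$ from each isomorphism class of finite-dimensional simple $A$-modules. No proper subcollection of the corresponding $K_E$ split-generates $\cF$.
\end{cor}

\begin{proof}
Fix a simple module $E$. The proper modules whose cohomology does not have $E$ as a composition factor are closed under shifts, cones and summands. They include all the other simple modules, but not $E$.
\end{proof}

\subsection{Example}
Let $k=\mathbb C$, and let $Q$ have two vertices $v,w$ and two arrows $e\colon v\to w$ and $e'\colon w\to v$ of degree zero. Take $M_v=M_w=S^n$.

If a simple module $E$ has $E_v\neq0$, it is spanned by an eigenvector of $E(x_e)E(x_{e'})$ and the image of that vector under $E(x_{e'})$. The simple modules are therefore the two one-dimensional modules, together with the modules of dimension $(1,1)$ on which both arrows act invertibly. The latter are classified by the product of the two scalars.

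By Theorem \ref{thm:main}, $\cF$ is generated by the two spheres and by their union with the bounding cochains
\[b=p_e+t\,p_{e'},\qquad t\in\mathbb C^*.\]
None of these objects can be omitted. The constants $\lambda_e$ and $\lambda_{e'}$ only rescale the parameter $t$, so their values are not needed here either.

\end{document}
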